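\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Higher braid relations for twisted involutions]
{On higher braid relations for twisted involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

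\begin{abstract}
Let $I_\ast$ be the set of twisted involutions of a Coxeter system $(W,S)$
with respect to a diagram involution $\ast$. Transformations which connect the
reduced $I_\ast$-expressions of any $w\in I_\ast$ were found by Hu and Zhang in
the classical types with $\ast=\id$, and by Hansson and Hultman in general. We
determine the relations among these transformations, and all the higher
relations, for every $W$ and $\ast$. The reduced $I_\ast$-expressions of $w$
are the vertices of a contractible cell complex. Besides the usual braid cells,
these complexes have exactly one generating cell for each parabolic subgroup in
an explicit list, and this is optimal in every dimension. We prove the same for
every twisted conjugacy class in $I_\ast$, and show that for expressions
relative to an arbitrary involution no transformations of bounded length
suffice. We also prove the conjecture of Hamaker, Marberg and Pawlowski which
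describes relative atoms by means of the Bruhat order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a Coxeter system, $\ell$ is its length function and
$\leq$ is its Bruhat order. We fix an automorphism $\ast$ of $W$ with
$S^\ast=S$ and $\ast^2=\id$. Each question below concerns one element at a
time, so we lose nothing by taking $S$ to be finite.

\begin{dfn}
The set of \emph{twisted involutions} is $I_\ast:=\{w\in W\mid w^\ast=w^{-1}\}$.
Given $s\in S$ and $w\in I_\ast$, put $s\ltimes w:=sw$ if $sw=ws^\ast$, and
$s\ltimes w:=sws^\ast$ otherwise. Iterated products are evaluated from right to
left.
\end{dfn}

\begin{dfn} (\cite{RS,Hu2,HZ2})
A \emph{reduced $I_\ast$-expression} for $w\in I_\ast$ is a shortest sequence
$(t_1,\dots,t_k)$ in $S$ with $w=t_1\ltimes\cdots\ltimes t_k\ltimes 1$. Such a
sequence always exists, and its length is denoted by $\rho(w)$.
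\end{dfn}

By the theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB}, the reduced
expressions of an element of $W$ form a connected graph whose edges are the
braid transformations. For reduced $I_\ast$-expressions one needs in addition
some \emph{right end transformations}, which replace a final segment by another
expression for the same twisted involution. For $\ast=\id$, Hu and Zhang found
these in type $A$ \cite{HZ1} and in types $B$ and $D$ \cite{HZ2}. In each of
the last two types they discovered one transformation which does not come from
a dihedral subgroup. Marberg \cite{Mar1} treated all finite and affine groups.
Hansson and Hultman \cite{HH} then gave a minimal set of transformations for
arbitrary $W$ and $\ast$, which settles the conjecture at the end of
\cite{HZ2}. Their theorem was carried over to primed words and Hecke words in
\cite{Mar2}. There is also a version for fixed-point-free involutions in
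symmetric groups, due to Hamaker, Marberg and Pawlowski \cite{HMP}.

Each of these results says that a certain graph is connected. For ordinary
reduced expressions one also knows the cycles of the graph: they are generated
by commuting squares and by the Zamolodchikov cycles, one for each finite
parabolic subgroup of rank three. This goes back to Tits \cite{Ti}, and it is
what one needs in order to let braid groups act on categories rather than on
modules; see \cite{De,EW,GGM}. The transformations of \cite{HZ1,HZ2} were
introduced in order to define maps out of the Hecke module spanned by
involutions, so it is natural to ask for the corresponding description of the
cycles for $I_\ast$. To our knowledge this has not been given before, even for
the involutions of the symmetric groups.

We answer this question in all dimensions. Our main result is Theorem
\ref{main}. It says that the graph of Hansson and Hultman is the $1$-skeleton
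of a \emph{contractible} complex $X(w)$. The complexes $X(w)$ are generated by
the usual braid cells and by one right end cell, of dimension $d(J)$, for each
\emph{critical} subset $J\subseteq S$. None of the right end cells can be
avoided. The critical subsets and the numbers $d(J)$ are listed in Proposition
\ref{table}. Those with $d(J)=1$ give back the theorems of \cite{HZ2} and
\cite{HH}. Those with $d(J)=2$ give the analogue of Tits' theorem (Corollary
\ref{cycles}), in which the new irreducible types are
\[
A_4,\ A_5,\ A_6,\ B_5,\ B_6,\ D_4,\ D_5,\ D_6,\ D_7,\ F_4,
\]
each with one specified $\ast$. In particular, the two extra transformations of
Hu and Zhang turn out to belong to infinite families of cells, attached to
$B_n$ with $n\not\equiv1$ and to $D_n$ with $n\not\equiv2 \pmod 3$.

One may then ask for expressions which start from an element other than $1$.
Theorem \ref{mainclass} gives the optimal result, again in all dimensions, for
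expressions which start from the minimal length elements of a twisted conjugacy
class and stay in that class. Its one-dimensional part extends the
fixed-point-free theorem of \cite{HMP} to all classes of twisted involutions in
all Coxeter groups. For an arbitrary fixed starting point, Proposition
\ref{failure} shows that even the analogue of Matsumoto's theorem is false.

Our method builds on that of \cite{HH}, where the problem is reduced to the
connectedness of a graph on the descent set of $w$. We show that the clique
complex of that graph controls all the higher relations. It is the independence
complex of a forest, and so it is contractible or a homotopy sphere by a
theorem of Ehrenborg and Hetyei \cite{EH}.

Section 2 studies the descents of a twisted involution and classifies the
critical subsets. Section 3 sets up the cell complexes. The main theorem is
proved in Section 4, and other starting points are treated in Section 5. In
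Section 6 we prove \cite[Conjecture 4.2]{HMP}, which describes the sets
indexing our cells, and combine it with the main theorem to obtain a counting
identity.

\section{Reduced sequences and descents}

For $v\in W$ let $\Des(v):=\{s\in S\mid sv<v\}$. A subset $K\subseteq S$ is
\emph{spherical} if $W_K:=\langle K\rangle$ is finite, and then $w_K$ denotes
the longest element of $W_K$. Recall that $K\subseteq\Des(v)$ if and only if
$K$ is spherical and $\ell(w_Kv)=\ell(v)-\ell(w_K)$. We refer to \cite{BB} for
standard facts of this kind.

\begin{lem}[\cite{Hu1,Hu2}]\label{basic}
The poset $(I_\ast,\leq)$ is graded by $\rho$. For $w\in I_\ast$ and $s\in S$
we have $s\ltimes(s\ltimes w)=w$. If $s\notin\Des(w)$ then
$\rho(s\ltimes w)=\rho(w)+1$. If $s\in\Des(w)$ then
$\rho(s\ltimes w)=\rho(w)-1$, and $\ell(w)-\ell(s\ltimes w)$ is $1$ when
$sw=ws^\ast$ and $2$ otherwise.
\end{lem}

Let $x,w\in I_\ast$. Following \cite{HZ1}, we call $(t_1,\dots,t_k,x)$ a
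\emph{reduced sequence} for $w$ if $w=t_1\ltimes\cdots\ltimes t_k\ltimes x$ and
$\rho(w)=\rho(x)+k$. Equivalently, the elements $x_0:=w$ and
$x_i:=t_i\ltimes x_{i-1}$ satisfy $t_i\in\Des(x_{i-1})$ for all $i$, and
$x_k=x$.

\begin{prop}[{\cite[Lemma 3.16]{RS}, \cite[Proposition 1.4]{HMP}}]
If $(t_1,\dots,t_k,x)$ is a reduced sequence for $w$, then $v=t_1\cdots t_k$
has length $k$, and every reduced expression of $v$, followed by $x$, is a
reduced sequence for $w$.
\end{prop}

These elements $v$ are the \emph{atoms} of $w$ relative to $x$. We write
$\cA(x,w)$ for the set of them. If $u\in\cA(y,w)$ and $v\in\cA(x,y)$, then
$uv\in\cA(x,w)$ and $\ell(uv)=\ell(u)+\ell(v)$. Conversely, every
length-additive factorization $uv$ of an element of $\cA(x,w)$ arises in this
way from a unique $y$. We call $P\subseteq I_\ast$ \emph{convex} if, in this
situation, $x,w\in P$ implies $y\in P$.

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$
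and root system $\Phi$, and let $\Phi_K$ be the root system of $W_K$. Define
$\theta\in GL(V)$ by $\theta\alpha_s=\alpha_{s^\ast}$. For $z\in W$ put
\[
\sigma_z:=z\theta,\qquad \kappa(z):=\rank(\sigma_z-1).
\]
Since $\sigma_{vz(v^\ast)^{-1}}=v\sigma_zv^{-1}$, the function $\kappa$ is
constant on each \emph{twisted conjugacy class}
$\{vz(v^\ast)^{-1}\mid v\in W\}$.

Let $w\in I_\ast$. Then $\sigma_w^2=1$. We have $s\in\Des(w)$ if and only if
$\sigma_w\alpha_s<0$, and $sw=ws^\ast$ if and only if
$\sigma_w\alpha_s=\pm\alpha_s$. Call a descent $s$ \emph{real} if
$\sigma_w\alpha_s=-\alpha_s$. In that case $\sigma_{s\ltimes w}=s\sigma_w$
fixes $\alpha_s$ and agrees with $\sigma_w$ on $\alpha_s^\perp$, so
$\kappa(s\ltimes w)=\kappa(w)-1$. For any other descent
$\sigma_{s\ltimes w}=s\sigma_ws$, and $\kappa$ does not change. Lemma
\ref{basic} now gives the known formula (cf.\ \cite{Hu1,Lu})
\begin{equation}\label{rho}
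2\rho(w)=\ell(w)+\kappa(w)-\kappa(1).
\end{equation}

A set of vertices of a graph $G$ is \emph{independent} if it contains no edge.
The independent sets form a simplicial complex $\Ind(G)$.

\begin{dfn}
For $w\in I_\ast$, let $\Gamma(w)$ be the graph on $\Des(w)$ in which
$s\neq t$ are adjacent if either $\sigma_w\alpha_s=-\alpha_t$, or $s$ and $t$
are both real and $st\neq ts$. Put $\Delta(w):=\Ind(\Gamma(w))$.
\end{dfn}

The complement of $\Gamma(w)$ is the graph used in \cite{HH}, and the criterion
in the next lemma is \cite[Lemma 3.6]{HH} when $|K|=2$.

\begin{lem}\label{faces}
Let $w\in I_\ast$ and let $K\subseteq S$ be spherical. Then $w_K\in\cA(x,w)$
for some $x$ if and only if $K\in\Delta(w)$. In this case $x$ is unique, and we
denote it by $w^K$. The number of real descents of $w$ in $K$ is
$\kappa(w)-\kappa(w^K)$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma_w$. Given a reduced expression $t_1\cdots t_N$ of $w_K$,
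put $x_0=w$ and $x_i=t_i\ltimes x_{i-1}$. Uniqueness is clear, since $x$ must
be $x_N$.

Suppose that $w_K\in\cA(x,w)$. Any element of $K$ can be taken as $t_1$, so
$K\subseteq\Des(w)$. Assume that $K$ contains an edge $\{s,t\}$ of $\Gamma(w)$.
As $w_{\{s,t\}}$ is a left factor of $w_K$, we may assume that $K=\{s,t\}$,
$t_1=s$ and $t_2=t$. Now $\sigma$ normalizes $W_K$, so $W_Kw=wW_{K^\ast}$, and
all the $x_i$ lie in this coset. Lengths in the coset differ by at most $N$.
Hence each of the $N$ steps lowers the length by exactly one, which means that
$t_i$ is a real descent of $x_{i-1}$ for every $i$. In particular $s$ is a real
descent of $w$. By the definition of $\Gamma(w)$, so is $t$, and $st\neq ts$.
But then $\sigma_{x_1}\alpha_t=-s\alpha_t\neq-\alpha_t$, a contradiction.

Conversely, let $K\in\Delta(w)$, and let $L$ be the set of real descents in
$K$. The elements of $L$ commute with each other. We claim that
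\begin{equation}\label{claim}
\beta\in\Phi_K^+\ \text{ and }\ \sigma\beta\in\Phi_K
\quad\Longrightarrow\quad \beta=\alpha_s\ \text{ for some }s\in L.
\end{equation}
Indeed, $-\sigma$ sends each $\alpha_s$ with $s\in K$ to a positive root, and
it interchanges $\beta$ and $\gamma:=-\sigma\beta\in\Phi_K^+$. Let
$M\subseteq K$ be the union of the supports of $\beta$ and $\gamma$. Since no
cancellation can occur, $-\sigma\alpha_s$ is supported in $M$ for every
$s\in M$. Thus the involution $-\sigma$ preserves the cone spanned by
$\{\alpha_s\mid s\in M\}$. It permutes the extreme rays of this cone, and hence
these simple roots. The permutation is trivial because $K$ is independent. So
$M\subseteq L$, which proves \eqref{claim}.

Choose the reduced expression so that $L=\{t_1,\dots,t_l\}$, where $l=|L|$, and
put $u_i=t_1\cdots t_i$. For $i\leq l$ the letter $t_i$ is a real descent of
$x_{i-1}=t_{i-1}\cdots t_1w$. Put $\tau=\sigma_{x_l}=w_L\sigma$. Let $i>l$ and
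suppose that $\sigma_{x_{i-1}}=u_{i-1}^{-1}\tau u_{i-1}$; this holds for
$i=l+1$ because $w_L$ commutes with $\sigma$. The root
$\beta=u_{i-1}\alpha_{t_i}$ lies in $\Phi_K^+\setminus\Phi_L$. By
\eqref{claim}, $\sigma\beta$ is a negative root outside $\Phi_K$. The group
$W_K$ permutes such roots, so
\[
\sigma_{x_{i-1}}\alpha_{t_i}=u_{i-1}^{-1}w_L\sigma\beta
\]
is negative and lies outside $\Phi_K$. Hence $t_i$ is a descent of $x_{i-1}$
which is not real, and $\sigma_{x_i}=u_i^{-1}\tau u_i$. By induction,
$w_K\in\cA(x_N,w)$ and $\kappa(x_N)=\kappa(w)-l$.
\end{proof}

Call $J\subseteq S$ \emph{stable} if it is spherical and $J^\ast=J$. Then
$w_J\in I_\ast$. The next lemma is essentially contained in
\cite[Lemma 3.8]{HH} and its proof.

\begin{lem}\label{cone}
Suppose that $w\in I_\ast$ is not of the form $w_J$ with $J$ stable. Then
$\Gamma(w)$ has an isolated vertex which is not a real descent.
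\end{lem}

\begin{proof}
Put $J=\Des(w)$. It is enough to find $s\in J$ such that $-\sigma_w\alpha_s$ is
not a simple root. If there is none, then $-\sigma_w$ permutes
$\{\alpha_s\mid s\in J\}$. Write $w=w_Jb$, so that $\ell(w)=\ell(w_J)+\ell(b)$
and $\Des(b)\cap J=\emptyset$. Then $\sigma_b=w_J\sigma_w$ permutes the same
roots, whence $w=w_Jb=bw_{J^\ast}$. The last factorization is length-additive,
so $\Des(b)\subseteq J$. Thus $b=1$ and $J^\ast=J$, contrary to the hypothesis.
\end{proof}

Let $J$ be stable. Then $\delta_J(s):=w_Js^\ast w_J$ defines an automorphism of
order at most $2$ of the Coxeter graph of $J$, and
$\sigma_{w_J}\alpha_s=-\alpha_{\delta_J(s)}$ for $s\in J$. So $\Gamma(w_J)$ is
the disjoint union of the Coxeter graph on the fixed points of $\delta_J$ and
of one edge for each orbit of size two. In particular it is a forest.

The following lemma is due to Ehrenborg and Hetyei \cite{EH}, and to Kozlov
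\cite{Ko} for paths. We recall the proof by folding (cf.\ \cite{En}) because we
shall use it to compute. By convention the sphere $\Sph^{-1}$ is empty.

\begin{lem}\label{forest}
Let $G$ be a finite forest. Either $\Ind(G)$ is contractible, or $G$ has an
induced subgraph $G_0$, consisting of $d\geq0$ disjoint edges, such that the
inclusion of $\Ind(G_0)\cong\Sph^{d-1}$ in $\Ind(G)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
If $G$ has an isolated vertex, then $\Ind(G)$ is a cone. If every component is
an edge, take $G_0=G$. Otherwise there is a leaf $a$ whose neighbour $b$ has
another neighbour $c$. The link of $c$ in $\Ind(G)$ is a cone with apex $a$, so
$\Ind(G-c)\subseteq\Ind(G)$ is a homotopy equivalence. Now use induction.
\end{proof}

\begin{dfn}
A stable set $J$ is \emph{critical} if $\Delta(w_J)$ is not contractible. Its
\emph{degree} $d(J)$ is then defined by $\Delta(w_J)\simeq\Sph^{d(J)-1}$. A
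\emph{factor} of a stable set $J$ is a set $C\cup C^\ast$, where $C$ is a
connected component of the Coxeter graph of $J$.
\end{dfn}

\begin{prop}\label{table}
A stable set is critical if and only if all its factors are, and then its
degree is the sum of their degrees. In particular, $\emptyset$ is the only
critical set of degree $0$. The critical factors are the following.
\[
\begin{array}{l|l|c}
\text{type}&\text{condition}&\text{degree}\\ \hline
A_n\ (n\geq2)&\ast=\id,\ n\text{ even}&n/2\\
A_n\ (n\geq2)&\ast\neq\id,\ n\not\equiv1\pmod3&\lceil n/3\rceil\\
B_n\ (n\geq3)&n\not\equiv1\pmod3&\lceil n/3\rceil\\
D_n\ (n\geq4)&\delta_J=\id,\ n\not\equiv2\pmod3&\lfloor n/3\rfloor\\
D_n\ (n\geq4)&\delta_J\neq\id,\ n\not\equiv0\pmod3&\lceil n/3\rceil\\
E_6&\ast=\id&3\\
F_4&\ast\neq\id&2\\
H_3,\ I_2(m)\ (m\geq4)&\text{none}&1\\
T\times T&\ast\text{ interchanges the two components}&\rank T
\end{array}
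\]
Here $\ast$ and $\delta_J$ are restricted to the factor. In type $D_n$ we have
$\delta_J=\id$ exactly when $n$ is even and $\ast=\id$, or $n$ is odd and
$\ast\neq\id$.
\end{prop}

\begin{proof}
The complex $\Delta(w_J)$ is the join of the complexes of the factors, which
gives the first assertion. So let $J$ have a single factor. If a forest $G$ has
a leaf with neighbour $b$, then by the proof of Lemma \ref{forest}, $\Ind(G)$
is homotopy equivalent to the suspension of $\Ind(G')$, where $G'$ is obtained
by deleting $b$ and all its neighbours. Hence a path with $n\geq0$ vertices
gives a contractible complex if $n\equiv1\pmod3$, and gives
$\Sph^{\lceil n/3\rceil-1}$ otherwise.

Suppose that $\delta_J=\id$. Then $\Gamma(w_J)$ is the Coxeter graph, which is
a path except in types $D$ and $E$. In those types take $b$ to be the branch
vertex. For $D_n$, the graph $G'$ is a path with $n-4$ vertices. For $E_6$,
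$E_7$ and $E_8$, it has an isolated vertex.

Suppose that $\delta_J\neq\id$. Then $\Gamma(w_J)$ consists of $p$ disjoint
edges and a path with $q$ vertices, where
\[
\begin{array}{c|ccccccc}
&A_{2k}&A_{2k+1}&D_n&E_6&F_4&I_2(m)&T\times T\\ \hline
(p,q)&(k,0)&(k,1)&(1,n-2)&(2,2)&(2,0)&(1,0)&(\rank T,0).
\end{array}
\]
So $J$ is critical if and only if $q\not\equiv1\pmod3$, and then
$d(J)=p+\lceil q/3\rceil$. To obtain the table, recall that among the
irreducible types the longest element is non-central exactly in $A_n$
($n\geq2$), $D_n$ ($n$ odd), $E_6$ and $I_2(m)$ ($m$ odd).
\end{proof}

\section{Complexes of reduced expressions}

In this section we make precise what is meant by a system of higher relations.
The definition follows the pattern of the cobar construction and of the
cellular strings of \cite{BKS}. We begin with ordinary reduced expressions.

For each non-empty spherical $K\subseteq S$, take a closed disc $\DD_K$ of
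dimension $|K|-1$, with interior $e_K$. For $v\in W$ put
\[
Y(v):=\bigsqcup e_{K_1}\times\cdots\times e_{K_r},
\]
the union being over all length-additive factorizations
$v=w_{K_1}\cdots w_{K_r}$ with $r\geq0$. We call $K_1,\dots,K_r$ the
\emph{blocks} of the cell, and write $Y^-(v)$ for the union of the cells with
$r\geq2$. Regarding points as words, we have an associative concatenation
$Y(u)\times Y(v)\to Y(uv)$ whenever $\ell(uv)=\ell(u)+\ell(v)$.

The topology is defined by induction on length. It depends on the choice, for
each $K$, of an attaching map $f_K$ from $\partial\DD_K$ to the
$(|K|-2)$-skeleton of $Y^-(w_K)$. Extend $f_K$ by the identity of $e_K$ to
$\chi_K:\DD_K\to Y(w_K)$, and give the cell
$e_{K_1}\times\cdots\times e_{K_r}$ the characteristic map
\[
(p_1,\dots,p_r)\longmapsto\chi_{K_1}(p_1)\cdots\chi_{K_r}(p_r).
\]
Concatenation takes products of characteristic maps to characteristic maps. It
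follows, one skeleton at a time, that $Y(v)$ is a finite CW complex and that
concatenation is continuous and cellular. The subcomplex $Y^-(v)$ depends only
on the $f_K$ with $\ell(w_K)<\ell(v)$.

\begin{dfn}\label{system}
Let $P\subseteq I_\ast$ be convex. A \emph{system of right end cells} for $P$
is a set of \emph{generators} $g$, each having a \emph{source} $x_g\in P$, a
closed disc $\DD_g$ with interior $e_g$, and an attaching map $f_g$. Only
finitely many generators have a given source. For $w\in P$ put
\[
X(w):=\bigsqcup_g\ \bigsqcup_{v\in\cA(x_g,w)}Y(v)\times e_g .
\]
The map $f_g$ is required to send $\partial\DD_g$ continuously to the
$(\dim\DD_g-1)$-skeleton of $X(x_g)$. As above, concatenating characteristic
maps makes $X(w)$ a finite CW complex with cells
$e_{K_1}\times\cdots\times e_{K_r}\times e_g$. We write $X^-(w)$ for the
subcomplex formed by the cells with $r\geq1$.
\end{dfn}

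Thus a generator is imposed at the right end of every expression in which it
fits, just as a right end transformation is. For $v\in\cA(x,w)$ with $x,w\in P$
we have a concatenation map $Y(v)\times X(x)\to X(w)$. The complex $X^-(w)$
depends only on the generators with $\rho(x_g)<\rho(w)$, and $X(w)$ is obtained
from it by attaching the generators with source $w$. Put
\[
\Delta_P(w):=\{K\in\Delta(w)\mid w^K\in P\}.
\]
For $L\subseteq K\in\Delta(w)$ we have $w_Lw_K\in\cA(w^K,w^L)$. So by convexity
$\Delta_P(w)$ is a subcomplex of $\Delta(w)$.

\begin{lem}\label{firstblock}
Consider either of the following situations.
\begin{enumerate}
\item We have $1\neq v\in W$, and $Y(u)$ is contractible whenever
$\ell(u)<\ell(v)$. Put $Z=Y^-(v)$ and
$\Delta=\{K\subseteq\Des(v)\mid w_K\neq v\}$.
\item We have $w\in P$, every $Y(u)$ is contractible, and $X(x)$ is
contractible for all $x\in P$ with $\rho(x)<\rho(w)$. Put $Z=X^-(w)$ and
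$\Delta=\Delta_P(w)$.
\end{enumerate}
Then there is a homotopy equivalence $\varphi:Z\to\Delta$ which maps each cell
with first block $K$ into the closed simplex spanned by $K$.
\end{lem}

\begin{proof}
We use the gluing lemma \cite[7.5.7]{Br}: a map between two pushouts along
cofibrations is a homotopy equivalence if it is one on each of the three
pieces. For $\emptyset\neq K\in\Delta$, put $F_K=Y(w_Kv)$ in case (1) and
$F_K=X(w^K)$ in case (2). Each $F_K$ is contractible. Sorting the cells by
their first block gives
\[
Z=\bigsqcup_{\emptyset\neq K\in\Delta}e_K\times F_K ;
\]
in case (2) this follows from Lemma \ref{faces} and the convexity of $P$. Let
$Z_K$ be the union of the cells whose first block is contained in $K$. It is a
subcomplex, since all the blocks occurring in $Y(w_L)$ are subsets of $L$.
Simplices are convex, so a map $\varphi$ which sends each $Z_K$ into the
simplex on $K$ can be constructed one cell at a time.

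We claim that $Z_K$ is contractible for $\emptyset\neq K\in\Delta$. List the
non-empty subsets $L$ of $K$ in order of increasing size. Then $Z_K$ is built
by attaching the spaces $\DD_L\times F_L$ in turn along
$\partial\DD_L\times F_L$, by the maps $(p,z)\mapsto\chi_L(p)z$. In the same
way $Y(w_K)$ is built from the spaces $\DD_L\times Y(w_Lw_K)$. Fix a vertex
$z_0$ of $F_K$. The map
\[
Y(w_K)\longrightarrow Z_K,\qquad y\longmapsto yz_0,
\]
respects these two constructions, by associativity. On the piece indexed by $L$
it is the product of the identity of $\DD_L$ with a map $Y(w_Lw_K)\to F_L$
between contractible spaces. By the gluing lemma it is a homotopy equivalence.
As $Y(w_K)$ is contractible by hypothesis, the claim follows.

For a subcomplex $\Delta'\subseteq\Delta$, put
$Z(\Delta')=\bigcup_{K\in\Delta'}Z_K$. This assignment preserves unions and
intersections. We show that $\varphi:Z(\Delta')\to\Delta'$ is a homotopy
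equivalence by induction on the number of faces. This is trivial if $\Delta'$
has no vertices, and it follows from the claim if $\Delta'$ is a simplex.
Otherwise $\Delta'$ is the union of two proper subcomplexes, and we apply the
gluing lemma to them and their intersection.
\end{proof}

We claim no novelty for the next statement; compare \cite{Ti,De,BKS}. It is
included to fix the model that we use.

\begin{prop}\label{ordinary}
The maps $f_K$ can be chosen so that every $Y(v)$ is contractible.
\end{prop}

\begin{proof}
We use induction on $\ell(v)$ and Lemma \ref{firstblock}(1). The space $Y(1)$
is a point. If $v$ is not of the form $w_K$, then $Y(v)=Y^-(v)$ and $\Delta$ is
a simplex. If $v=w_K\neq1$, then $\Delta$ is the boundary of the simplex on
$K$. We take $f_K$ to be a cellular homotopy equivalence
$\Sph^{|K|-2}\to Y^-(w_K)$. Its mapping cone $Y(w_K)$ is contractible.
\end{proof}

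We fix such a choice from now on. The vertices of $Y(v)$ are the reduced
expressions of $v$, and the edges are the braid transformations. For $|K|=3$ we
take $f_K$ to be a closed edge path along which the leftmost letter passes once
around the three elements of $K$. Its composite with $\varphi$ has degree
$\pm1$, as required. We call it the \emph{Zamolodchikov cycle} of $K$.

\section{Twisted involutions in arbitrary Coxeter groups}

In this section $P=I_\ast$, so that $\Delta_P(w)=\Delta(w)$. As usual,
$(-1)$-connected means non-empty.

\begin{thm}\label{main}
Let $(W,S)$ and $\ast$ be arbitrary.
\begin{enumerate}
\item There is a system of right end cells for $I_\ast$, consisting of one
generator $g_J$ of source $w_J$ and dimension $d(J)$ for each critical set $J$,
such that $X(w)$ is contractible for every $w\in I_\ast$. The vertices of
$X(w)$ are the reduced $I_\ast$-expressions for $w$. The attaching maps may be
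chosen successively to be any cellular homotopy equivalences
$\Sph^{d(J)-1}\to X^-(w_J)$.
\item Let $n\geq0$, and consider any system of right end cells for $I_\ast$ in
which every $X(w)$ is $(n-1)$-connected. Then for each critical set $J$ with
$d(J)\leq n$, it has a generator of source $w_J$ and dimension $d(J)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We use induction on $\rho(w)$. Suppose that the generators with sources of
smaller rank have been chosen, and that $X(x)$ is contractible whenever
$\rho(x)<\rho(w)$. By Lemma \ref{firstblock}, $X^-(w)\simeq\Delta(w)$. Suppose
that $w$ is not of the form $w_J$ with $J$ critical. Then $\Delta(w)$ is
contractible, either by Lemma \ref{cone} or by the definition of a critical
set. We add no generator, and $X(w)=X^-(w)$ is contractible. If $w=w_J$ with
$J$ critical, then $X^-(w)\simeq\Sph^{d(J)-1}$. Attaching $g_J$ along a
cellular homotopy equivalence makes $X(w)$ contractible. The only generator of
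dimension $0$ is $g_\emptyset$, whose source is $1$. So the vertices of $X(w)$
are the reduced expressions of the elements of $\cA(1,w)$, as stated.

(2) A finite $(n-1)$-connected CW complex $C$ can be made contractible by
attaching finitely many cells of dimension greater than $n$. Indeed, take
$N\geq\max(\dim C,n,2)$ and kill $\pi_n,\dots,\pi_{N-1}$ in turn. Finitely many
cells suffice at each stage, by the Hurewicz theorem from $\pi_2$ onwards. In
the resulting complex $\pi_N=H_N$ is free of finite rank, and we attach
$(N+1)$-cells along a basis.

Apply this to the complexes $X(w)$ in order of increasing $\rho(w)$, and
declare the new cells to be generators with source $w$. Each step leaves the
$n$-skeleta of all the complexes unchanged, so they remain $(n-1)$-connected.
We obtain a system with the same generators in dimensions at most $n$, in which
every $X(w)$ is contractible. If $J$ is critical of degree $d\leq n$, then
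Lemma \ref{firstblock} gives, for this system,
\[
H_d\bigl(X(w_J),X^-(w_J)\bigr)\cong\widetilde H_{d-1}\bigl(X^-(w_J)\bigr)
\cong\widetilde H_{d-1}\bigl(\Delta(w_J)\bigr)\cong\Z .
\]
Hence $X(w_J)$ has a $d$-cell outside $X^-(w_J)$. This is the required
generator.
\end{proof}

We now make the theorem explicit in dimensions one and two. By Proposition
\ref{table}, the critical sets of degree one are those of type
\begin{equation}\label{degone}
I_2(m)\ (m\geq3),\quad B_3,\quad H_3,\quad D_4\ (\ast=\id),\quad
A_1\times A_1\text{ and }A_3\ (\ast\neq\id).
\end{equation}
For each of them, choose two reduced $I_\ast$-expressions $\mathbf a$ and
$\mathbf b$ for $w_J$ whose leftmost letters lie in different components of
$\Delta(w_J)$. Since $\varphi$ sends a vertex to its leftmost letter, this is a
permissible attaching map for $g_J$. The $1$-skeleton $G(w)$ of $X(w)$ is then
the graph on the reduced $I_\ast$-expressions for $w$ whose edges are the braid
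transformations and the right end transformations
$(\cdots,\mathbf a)\longleftrightarrow(\cdots,\mathbf b)$.

\begin{rem}
The connectedness of $G(w)$ and the necessity of the list \eqref{degone} form
the theorem of Hansson and Hultman \cite[Theorems 1.2 and 4.1]{HH}. Label the
generators as in \cite{HZ2}. Thus in type $B_n$ the product $s_0s_1$ has order
$4$, and in type $D_n$ both $s_u$ and $s_1$ are joined to the first vertex of
the path $s_2,\dots,s_{n-1}$. The two extra transformations of Hu and Zhang are
\begin{align*}
(\cdots,s_0,s_1,s_0,s_2,s_1,s_0)&\longleftrightarrow
(\cdots,s_1,s_0,s_1,s_2,s_1,s_0),\\
(\cdots,s_2,s_3,s_u,s_1,s_2,s_u,s_1,s_3)&\longleftrightarrow
(\cdots,s_3,s_2,s_u,s_1,s_2,s_u,s_1,s_3).
\end{align*}
They are permissible choices for $B_3$ and $D_4$, because in both types the
central vertex of the Coxeter graph is a component of $\Delta(w_J)$ by itself.
\end{rem}

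The critical sets of degree two are as follows. In each case we record the two
edges $\{a_1,b_1\}$ and $\{a_2,b_2\}$ of a subgraph $G_0$ produced by the proof
of Lemma \ref{forest}.
\begin{equation}\label{degtwo}
\begin{array}{l|l}
\text{type of }J&\{a_1,b_1\},\ \{a_2,b_2\}\\ \hline
\text{two factors from \eqref{degone}}
 &\text{an edge of $\Gamma(w_J)$ in each factor}\\
I_2(m)\times I_2(m)\text{ interchanged by }\ast,\ m\geq3
 &\text{the two orbits of }\delta_J\\
A_4\ (\ast=\id),\ F_4\ (\ast\neq\id)&\text{the two orbits of }\delta_J\\
A_5\text{ and }A_6\ (\ast\neq\id),\ B_5,\ B_6
 &\text{the 1st and 4th edges of the path}\\
D_4\ (\ast\neq\id),\ D_5\ (\ast=\id)&\{s_u,s_1\},\ \{s_2,s_3\}\\
D_6\ (\ast=\id),\ D_7\ (\ast\neq\id)&\{s_1,s_2\},\ \{s_4,s_5\}
\end{array}
\end{equation}
Here $D_4$ is labelled so that $s_u^\ast=s_1$.

\begin{cor}\label{cycles}
For each $J$ in \eqref{degtwo} there is a closed path $C_J$ in $G(w_J)$ along
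which the leftmost letter changes exactly four times, in the order
$a_1,a_2,b_1,b_2,a_1$. Choose any such paths. Then for every $w\in I_\ast$, the
graph $G(w)$ becomes simply connected when discs are attached along
\begin{enumerate}
\item the squares formed by two transformations in disjoint positions;
\item the Zamolodchikov cycles, in any position;
\item the cycles $C_J$, at the right end.
\end{enumerate}
This is no longer true if any one of the $C_J$ is omitted.
\end{cor}

\begin{proof}
Each side $K=\{s,t\}$ of the square $\Ind(G_0)$ is a face of $\Delta(w_J)$. So
$G(w_J)$ has an edge with first block $K$, which changes the leftmost letter
from $s$ to $t$. Two vertices with the same leftmost letter $s$ can be joined
without changing that letter, as $G(s\ltimes w_J)$ is connected. Hence $C_J$
exists. It lies in $X^-(w_J)$, and $\varphi$ carries it once around
$\Ind(G_0)$. By Lemmas \ref{forest} and \ref{firstblock}, it is a homotopy
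equivalence $\Sph^1\to X^-(w_J)$, so it can be used to attach $g_J$. The cycles
listed are then the boundaries of the $2$-cells of $X(w)$, and both assertions
follow from Theorem \ref{main}.
\end{proof}

\begin{rem}\label{octagon}
For involutions in symmetric groups, the cycles $C_J$ are of the two types
$A_2\times A_2$ and $A_4$. Here is one of type $A_4$. We write $i$ for $s_i$,
$\leftrightarrow$ for a right end transformation, and $\sim$ for a series of
braid transformations which changes the leftmost letter at most once.
\begin{align*}
&324321\leftrightarrow324312\sim324132\leftrightarrow324123\sim
321243\leftrightarrow321234\\
{}\sim{}&123421\leftrightarrow123412\sim231234\leftrightarrow231243\sim
234123\leftrightarrow234132\\
{}\sim{}&234312\leftrightarrow234321\sim432134\leftrightarrow432143\sim324321 .
\end{align*}
\end{rem}

\section{Twisted conjugacy classes and other starting points}

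Let $\cO\subseteq I_\ast$ be a twisted conjugacy class. Along a reduced
sequence the function $\kappa$ is monotone, and the steps at which it stays
constant are twisted conjugations. As $\kappa$ is constant on $\cO$, it follows
that $\cO$ is convex. For a stable set $J$, let $p(J)$ be the number of orbits
of $\delta_J$ of size two.

\begin{thm}\label{mainclass}
There is a system of right end cells for $\cO$, consisting of one generator of
source $w_J$ and dimension $p(J)$ for each stable set $J$ with $w_J\in\cO$,
such that $X(w)$ is contractible for every $w\in\cO$. The vertices of $X(w)$
are the reduced sequences $(t_1,\dots,t_k,x)$ for $w$ in which $x$ is a minimal
length element of $\cO$.

Any system for $\cO$ in which every $X(w)$ is $(n-1)$-connected has a generator
of source $w_J$ and dimension $p(J)$ for each such $J$ with $p(J)\leq n$.
\end{thm}

\begin{proof}
Let $w\in\cO$ and $K\in\Delta(w)$. Then $w^K\in\cO$ if and only if
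$\kappa(w^K)=\kappa(w)$. By Lemma \ref{faces}, $\Delta_\cO(w)$ is therefore the
independence complex of the graph obtained from $\Gamma(w)$ by deleting the
real descents. By Lemma \ref{cone} it is a cone, unless $w=w_J$ with $J$
stable. In that case the graph consists of $p(J)$ disjoint edges, so
$\Delta_\cO(w_J)\cong\Sph^{p(J)-1}$. The proof of Theorem \ref{main} now
applies, with $\Delta_\cO$ in place of $\Delta$ and $p(J)$ in place of $d(J)$.

It remains to show that the elements $w_J\in\cO$ with $p(J)=0$ are exactly
those of minimal length. An element of minimal length has only real descents,
so it is of this form by Lemma \ref{cone}. Conversely, for $w\in\cO$ we have
\[
\ell(w)=\#\{\beta\in\Phi^+\mid\sigma_w\beta<0\}\geq
\tfrac12\#\{\beta\in\Phi\mid\sigma_w\beta=-\beta\}.
\]
The right-hand side depends only on $\cO$, and equality holds if $w=w_J$ with
$\delta_J=\id$.
\end{proof}

Suppose that $p(J)=1$, and let $J_0$ be the factor of $J$ on which $\delta_J$
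is non-trivial. By the proof of Proposition \ref{table}, $J_0$ has type
$I_2(m)$ with $m\geq2$, or type $D_n$ with $n\geq3$, where $D_3=A_3$. In the
second case we label it so that $\delta_J(s_u)=s_1$.

\begin{cor}
Let $w\in\cO$. Any two reduced sequences for $w$ which end in minimal length
elements of $\cO$ are connected by braid transformations and by the following
transformations, one for each stable $J$ with $w_J\in\cO$ and $p(J)=1$.
\begin{enumerate}
\item If $J_0=\{s,t\}$ has type $I_2(m)$:
\[
(\cdots,\underbrace{s,t,s,\dots}_{\lfloor m/2\rfloor},x)\longleftrightarrow
(\cdots,\underbrace{t,s,t,\dots}_{\lfloor m/2\rfloor},x').
\]
Here $x=x'=w_{J\setminus J_0}$ if $m$ is even. If $m$ is odd, then $x$ and $x'$
are $w_{J\setminus\{s\}}$ and $w_{J\setminus\{t\}}$, in the order which makes
the sequences reduced.
\item If $J_0$ has type $D_n$, with $x=w_{J\setminus\{s_{n-1}\}}$:
\[
(\cdots,s_1,s_2,\dots,s_{n-1},x)\longleftrightarrow
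(\cdots,s_u,s_2,\dots,s_{n-1},x).
\]
\end{enumerate}
None of these transformations can be omitted if this is to hold for all
$w\in\cO$.
\end{cor}

\begin{proof}
The leftmost letters of the two final segments are the two points of
$\Delta_\cO(w_J)$. So we need only check that both segments are reduced
sequences for $w_J$, and for this we may assume that $J=J_0$. In case (1), each
step downwards from $w_J$ removes the first and last letters of an alternating
word. In case (2), take the simple roots $\eps_1+\eps_2$ and
$\eps_{i+1}-\eps_i$ for $s_u$ and $s_i$. Let $\tau_i$ fix $\eps_i$ and negate
the other $\eps_j$. Then $\sigma_{w_J}=\tau_1$ and $\sigma_x=\tau_n$. Moreover
$s_u\tau_1s_u=\tau_2$ and $s_i\tau_is_i=\tau_{i+1}$, and each of these
conjugations is by a descent which is not real.
\end{proof}

For the fixed-point-free involutions in a symmetric group, only the type $D_3$
occurs, and we recover the theorem of \cite{HMP} mentioned in the introduction.

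It would be natural to hope for such a result for the reduced sequences ending
in any fixed $x\in I_\ast$. The next proposition shows that no transformations
of bounded length can achieve this in all symmetric groups, even if their use
is allowed to depend on the rest of the sequence.

\begin{prop}\label{failure}
Let $k\geq2$, $n=k+2$, $W=\Sym_{2n}$ and $\ast=\id$. There are involutions
$x,w$ with $\rho(w)-\rho(x)=k+1$ and the following property. In each reduced
sequence $(t_1,\dots,t_{k+1},x)$ for $w$, the letters lie either all in
$\{s_1,\dots,s_{n-1}\}$ or all in $\{s_{n+1},\dots,s_{2n-1}\}$, and both cases
occur. Thus any set of transformations connecting these sequences contains one
which changes all $k+1$ letters.
\end{prop}

\begin{proof}
For $z\in\Sym_n$, let $\widehat z$ be the involution which interchanges $i$ and
$n+z(i)$ for $1\leq i\leq n$. Then $\ell(\widehat z)=n^2+2\ell(z)$ and
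$s_n\in\Des(\widehat z)$. For $1\leq j<n$ we have
$s_j\ltimes\widehat z=\widehat{zs_j}$ and
$s_{n+j}\ltimes\widehat z=\widehat{s_jz}$. So the reduced sequences for
$\widehat v$ ending in $\widehat u$ correspond to the ways of obtaining $v$
from $u$ by length-increasing right and left multiplications by simple
reflections. We take $x=\widehat u$ and $w=\widehat v$, where
\[
u=s_2s_3\cdots s_k,\qquad
v=u\,s_{k+1}s_1\,u=(s_2\cdots s_{k+1})(s_1\cdots s_k).
\]
In the last word, both $s_{j-1}$ and $s_{j+1}$ lie between the two occurrences
of $s_j$, for $2\leq j\leq k$. This property survives commutations, and it
prevents any other braid transformation or cancellation. Hence the word is
reduced, and all reduced expressions of $v$ arise from it by commutations
\cite[Theorem 3.3.1]{BB}. Each of them begins with $s_2$ and ends with $s_k$.
For $2\leq j<k$, each has the letters $s_j,s_{j+1}$ in the order
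$s_j,s_{j+1},s_j,s_{j+1}$. So a consecutive subword $s_2\cdots s_k$ consists
entirely of first occurrences or entirely of second occurrences, and is
accordingly an initial or a final segment. Thus a length-additive factorization
$v=aub$ has $a=1$ or $b=1$. Both cases occur, by the definition of $v$.
\end{proof}

\section{An application}

The cells in Theorems \ref{main} and \ref{mainclass} are indexed by means of
the sets $\cA(w_J,w)$. Hamaker, Marberg and Pawlowski conjectured a description
of all the sets $\cA(x,w)$ in terms of the Bruhat order
\cite[Conjecture 4.2]{HMP}. They showed that atoms satisfy the inequality
below, and their proved cases include that of $x=1$ with $W$ finite. We first
prove the conjecture in general, using the function $\kappa$. The right-handed
formulation of \cite{HMP} is obtained from ours by inverting $x$, $w$ and $v$.

\begin{thm}\label{bruhat}
Let $x,w\in I_\ast$. Every $v\in W$ with $wv^\ast\leq vx$ satisfies
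$\ell(v)\geq\rho(w)-\rho(x)$, and
\[
\cA(x,w)=\{v\in W\mid wv^\ast\leq vx,\ \ell(v)=\rho(w)-\rho(x)\}.
\]
In particular, if $\cA(x,w)$ is non-empty, then it is the set of elements of
minimal length in $\{v\in W\mid wv^\ast\leq vx\}$.
\end{thm}

\begin{proof}
Put $\lambda(z)=\ell(z)+\kappa(z)$ for $z\in W$. Suppose that $z\in W$
satisfies $zv^\ast\leq vx$, and let $k=\ell(vx)-\ell(zv^\ast)$. Then $z$ is
obtained from $vx(v^\ast)^{-1}$ by left multiplication by $k$ reflections. Each
of them changes $\kappa$ by at most one, so $\kappa(z)\leq\kappa(x)+k$. Also
$\ell(vx)\leq\ell(v)+\ell(x)$ and $\ell(zv^\ast)\geq\ell(z)-\ell(v)$. Hence
\begin{equation}\label{ineq}
zv^\ast\leq vx\quad\Longrightarrow\quad\lambda(z)\leq\lambda(x)+2\ell(v),
\end{equation}
and equality here forces equality in both estimates of length. Taking $z=w$ and
using \eqref{rho}, we obtain the first assertion.

We prove the displayed formula by induction on $\ell(v)$. For $v=1$ it says
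that $w\leq x$ and $\rho(w)=\rho(x)$ together are equivalent to $w=x$, which
holds by Lemma \ref{basic}. So let $v=sv'$ with $s\in S$ and
$\ell(v')<\ell(v)$, and put $w'=s\ltimes w$.

Suppose that $v\in\cA(x,w)$. Then $v'\in\cA(x,w')$, so $w'v'^\ast\leq v'x$.
Expanding a reduced sequence by means of Lemma \ref{basic} gives a
length-additive factorization $w=vxc$, so $v'x<vx$. Now $wv^\ast$ is either
$w'v'^\ast$ or $sw'v'^\ast$. Both are at most $vx$, by the subword property.

Conversely, suppose that $wv^\ast\leq vx$ and $\ell(v)=\rho(w)-\rho(x)$. Then
equality holds in \eqref{ineq} for $z=w$. Hence $v'x<vx$ and $ws^\ast<w$, and
the latter means that $s\in\Des(w)$. By the lifting property, the smaller of
$wv^\ast$ and $swv^\ast$ is at most $v'x$. In other words, $zv'^\ast\leq v'x$
for some $z\in\{ws^\ast,sws^\ast\}$. By \eqref{ineq},
\[
\lambda(z)\leq\lambda(x)+2\ell(v')=\lambda(w)-2 .
\]
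We claim that $z=w'$. If $s$ is real, then the other candidate is $sws^\ast=w$,
which is excluded by this inequality. If $s$ is not real, then the other
candidate is $ws^\ast$, and $\sigma_{ws^\ast}=\sigma_ws$. Let $\xi\in V$ be
fixed by $\sigma_ws$. Then $\sigma_w\xi-\xi=s\xi-\xi$ is a multiple of
$\alpha_s$ which is negated by $\sigma_w$, so it is zero. Thus the fixed space
of $\sigma_ws$ lies in that of $\sigma_w$. Hence $\kappa(ws^\ast)\geq\kappa(w)$
and $\lambda(ws^\ast)\geq\lambda(w)-1$, which excludes $ws^\ast$. This proves
the claim. By induction $v'\in\cA(x,w')$, and so $v\in\cA(x,w)$.
\end{proof}

\begin{cor}
For every $w\in I_\ast$,
\[
\sum_{J\ \mathrm{critical}}(-1)^{d(J)}\,
\#\bigl\{v\in W\bigm| wv^\ast\leq vw_J,\ \ell(v)=\rho(w)-\rho(w_J)\bigr\}=1 .
\]
The same holds with $p(J)$ in place of $d(J)$, if the sum is taken over the
stable sets $J$ such that $w_J$ is twisted conjugate to $w$.
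\end{cor}

\begin{proof}
By Theorem \ref{bruhat}, the sets being counted are the $\cA(w_J,w)$. Each
$Y(v)$ has Euler characteristic $1$ by Proposition \ref{ordinary}. So by
Definition \ref{system}, the two sums are the Euler characteristics of the
contractible complexes $X(w)$ of Theorems \ref{main} and \ref{mainclass}.
\end{proof}

\begin{rem}
1) For the longest element of $\Sym_5$ and $\ast=\id$, the first identity reads
$8-(3+2+3)+1=1$. The eight atoms and the eight right end transformations
between them are visible in Remark \ref{octagon}.

2) In dimensions three and higher we have specified the attaching maps only up
to homotopy. We do not know whether they can be chosen so that every $X(w)$ is
a regular cell complex.
\end{rem}

\end{document}
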